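\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\title[Semipositivity theorems for differential forms]
{Effective semipositivity theorems for differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\rank}{\operatorname{rank}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\lct}{\operatorname{lct}}
\newcommand{\Sym}{\operatorname{Sym}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{say}[thm]{}

\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Let $L$ be an ample divisor on a smooth projective $n$-fold $X$.
We prove that every $\Omega^p_X$ becomes nef after a twist by
$(1+\varepsilon)K_X+mL$, where $m$ depends only on $n$ and
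$\varepsilon>0$. The threshold $1$ for the coefficient of $K_X$ is
optimal. We also obtain a bound which is almost linear in $n$,
a semipositivity theorem for relative logarithmic forms on semistable
families of stable varieties, and the nefness of
$\Omega^p_X\otimes\omega_X$ when $X$ has large fundamental group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

In this paper, we study Fujita-type positivity for vector bundles of
differential forms. Let $L$ be an ample Cartier divisor on a smooth
projective $n$-fold $X$. Mori's cone theorem \cite{mori} says that
$K_X+(n+1)L$ is nef. We ask which bundles built from $\Omega^1_X$
satisfy such a bound, independent of $X$ and $L$, and we answer this
question except on the boundary of an explicit cone.

Our first result treats all exterior powers. Nefness of a twisted
bundle $\mathcal E\langle M\rangle$ is recalled in
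Definition \ref{def-nef}.

\begin{thm}[Effective semipositivity theorem]\label{thm1}
Let $X$ be a smooth projective variety of dimension $n$, let $D$ be a
reduced simple normal crossing divisor on $X$, possibly zero, and let
$L$ be an ample Cartier divisor. For $0<\varepsilon\leq 1$, we put
$$
a=\left\lceil \frac{6(2+\log n)}{\varepsilon}\right\rceil
\quad\text{and}\quad m=34a(n+1)^{a+1}.
$$
Then
$$
\Omega^p_X(\log D)\big\langle (1+\varepsilon)(K_X+D)+mL\big\rangle
$$
is nef for every $0\leq p\leq n$.
\end{thm}

In particular, $T_X\langle(2+\varepsilon)K_X+mL\rangle$ is nef.
For $1\leq p\leq n-1$, no coefficient smaller than $1$ can replace
$1+\varepsilon$, whatever $m$ is (see Example \ref{ex}).

The usual route to such a statement is a projective embedding. If $M$
is very ample, then $\Omega^p_X\otimes\mathcal O_X((p+1)M)$ is globally
generated. With the very ampleness of $2K_X+mL$, due to Demailly and
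Siu (see \cite{demailly} and \cite{siu}), this gives the coefficient
$2(p+1)$. Fujita's very ampleness conjecture \cite{fujita} would give
$p+1$. Theorem \ref{thm1} shows that the true threshold does not grow
with $p$ or $n$.

Next we allow a logarithmic multiple of the canonical divisor, and
obtain an almost linear bound for the multiple of $L$.

\begin{thm}[Almost linear bound]\label{thm2}
Let $X$, $D$, and $L$ be as in Theorem \ref{thm1}. Then
$$
\Omega^p_X(\log D)\big\langle 15\log(n+1)\,(K_X+D+322nL)\big\rangle
$$
is nef for every $0\leq p\leq n$.
\end{thm}

If $L-K_X$ is nef, then a twist by $O(n\log n)L$ therefore suffices for
all the $\Omega_X^p$ and for $T_X$. This covers Fano manifolds,
Calabi--Yau manifolds, and canonically polarized manifolds with
$L=K_X$. The order is optimal up to the logarithm (see
Example \ref{ex}). The embedding argument would give a quadratic bound
for $T_X$ even under Fujita's conjecture.

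Our method takes a nef direct image as its input. Thus the
semipositivity theorems of Kawamata \cite{kawamata} and Fujino
\cite{fujino-slc} yield the following theorem on the total space of a
family of stable varieties.

\begin{thm}[Semipositivity theorem for families]\label{thm3}
Let $g:X\to B$ be a surjective morphism with connected fibers from a
smooth projective $(n+1)$-fold onto a smooth curve. Assume that every
fiber is a reduced simple normal crossing divisor and that $K_{X/B}$ is
$g$-ample. Let $D$ be the sum of the singular fibers. Then
$$
\Omega^p_{X/B}(\log D)\big\langle 15(322n+1)\log(n+1)\,K_{X/B}\big\rangle
$$
is nef on $X$ for every $0\leq p\leq n$.
\end{thm}

Finally, we show that both error terms in Theorem \ref{thm1} disappear
under a topological assumption. Following Koll\'ar \cite{kollar}, we
say that $X$ has {\em large fundamental group} if its universal cover
contains no positive-dimensional compact analytic subvariety.

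\begin{thm}\label{thm4}
Let $X$ be a smooth projective variety and let $\gamma:C\to X$ be a
morphism from a smooth projective curve. Assume that some point of the
universal cover of $X$ lying over $\gamma(C)$ is contained in no
positive-dimensional compact irreducible analytic subvariety. Then
$\gamma^*(\Omega^p_X\otimes\omega_X)$ is nef for every $p$.
In particular, if $X$ has large fundamental group, then
$\Omega^p_X\otimes\omega_X$ is nef for every $p$.
\end{thm}

Liu, Maxim, and Wang conjectured that $\Omega^1_X$ is nef when the
universal cover is Stein. This was disproved by Y.~Wang \cite{wang}.
Theorem \ref{thm4} says that one canonical twist repairs the statement,
and Example \ref{ex} says that no smaller twist does.

We can now answer the question raised at the beginning. For integers
$\lambda_1\geq\cdots\geq\lambda_n$, let $\mathbb S^\lambda$ be the
corresponding Schur functor, so that
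$\mathbb S^{(1,\ldots,1)}\Omega_X^1=\omega_X$.

\begin{cor}\label{cor}
Let $n\geq 2$.
\begin{itemize}
\item[(i)] If $\lambda_1<2\lambda_n$, then there is an integer
$m=m(\lambda)$ such that
$\mathbb S^\lambda\Omega^1_X\otimes\mathcal O_X(mL)$ is nef for every
smooth projective $n$-fold $X$ and every ample Cartier divisor $L$.
\item[(ii)] If $\lambda_1>2\lambda_n$, then there is no such integer.
\item[(iii)] $\mathbb S^\lambda\Omega^1_X$ is nef for every smooth
projective $n$-fold with large fundamental group if and only if
$\lambda_1\leq 2\lambda_n$.
\end{itemize}
\end{cor}

\begin{rem}
Our results are numerical. They fall short of Fujita's very ampleness
conjecture: we do not obtain any bound depending only on $n$ for the
very ampleness of $K_X+mL$. We also do not know whether
Theorem \ref{thm1} holds with $\varepsilon=0$ and some $m=m(n)$.
\end{rem}

\begin{say}[Historical comments]
Fujita's freeness conjecture is the subject of two recent preprints.
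Han \cite{han} proved a linear bound, and \cite{openai} gives the sharp
bound. We use Han's multiplicity estimate, but not \cite{openai}.
The induction in Section \ref{sec4} is a version for many points of
Helmke's method \cite{helmke}, in the form used by Han.
Inequalities for the normal bundles of exceptional curves were found by
Nakayama \cite{nakayama} and Ando \cite{ando}. The ratio $2$ in
Corollary \ref{cor} already occurs there, and Theorem \ref{thm-basic}
should be seen as a version of their inequalities with an error term.
The plan of deriving semipositivity from effective statements about
sections follows Popa--Schnell \cite{popa-schnell} and Fujino
\cite{fujino-slc}.
\end{say}

All varieties are irreducible and defined over $\mathbb C$, and $\log$
is the natural logarithm. Our terminology for singularities of pairs is
that of \cite{fujino-fundamental}.

\section{Preliminaries}\label{sec2}

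This section fixes the notation and states the results that we quote.
From now on, $C$ is a smooth projective curve. For $\gamma:C\to X$, we
write $M\cdot\gamma=\deg\gamma^*M$.

\begin{defn}[Nef twisted bundles]\label{def-nef}
Let $\mathcal E$ be a vector bundle and let $M$ be an
$\mathbb R$-divisor on a smooth projective variety $X$. We say that
$\mathcal E\langle M\rangle$ is {\em nef} if
$$
\mu_{\min}(\gamma^*\mathcal E)+M\cdot\gamma\geq 0
$$
for every nonconstant $\gamma:C\to X$. Here $\mu_{\min}$ is the
smallest Harder--Narasimhan slope.
\end{defn}

\begin{say}[Total negativity]\label{say-nu}
Let $\mathcal N$ be a vector bundle of rank $n$ on $C$, with
Harder--Narasimhan slopes $\mu_1,\ldots,\mu_n$ counted with
multiplicity. We put
$$
\nu(\mathcal N)=\sum_i\max\{-\mu_i,0\}.
$$
This is the maximum of $-\deg\mathcal Q$ over all quotient bundles
$\mathcal Q$ of $\mathcal N$, including $\mathcal Q=0$. The sum of the
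positive slopes is $\deg\mathcal N+\nu(\mathcal N)$.

Tensor products of semistable bundles are semistable in characteristic
zero (see \cite[Section 6.4]{lazarsfeld}). Hence
\begin{equation}\label{eq-wedge}
\mu_{\min}\Big(\bigwedge\nolimits^p\mathcal N\Big)\geq-\nu(\mathcal N)
\end{equation}
for every $p$. The bundle $\mathbb S^\lambda\mathcal N$ is a direct
summand of the tensor product of $(\det\mathcal N)^{\lambda_n}$ and
$\lambda_1-\lambda_n$ exterior powers of $\mathcal N$. Therefore
\begin{equation}\label{eq-schur}
\mu_{\min}(\mathbb S^\lambda\mathcal N)\geq
\lambda_n\deg\mathcal N-(\lambda_1-\lambda_n)\nu(\mathcal N).
\end{equation}
\end{say}

We will realize $\gamma^*\Omega^1_X(\log D)$ as a conormal bundle by
pulling back the usual logarithmic diagonal.

\begin{say}[Logarithmic graphs]\label{say-graph}
Let $D=\sum D_i$ be a reduced simple normal crossing divisor on a smooth
variety $X$, and let $\gamma:C\to X$ satisfy $\gamma(C)\not\subset D$.
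Let $\tau_i$ be the canonical section of $\mathcal O_X(D_i)$. We
consider the scheme of tuples $(c,x,(u_i))$, where $c\in C$, $x\in X$,
and $u_i$ is an isomorphism from the fiber of $\mathcal O_X(D_i)$ at
$\gamma(c)$ to its fiber at $x$ such that
$u_i(\tau_i(\gamma(c)))=\tau_i(x)$. It has the section
$\Gamma=\{x=\gamma(c),\ u_i=\mathrm{id}\}$ over $C$.

In local coordinates with $D=(x_1\cdots x_s=0)$, the equations are
$x_i=u_i\gamma^*x_i$ for $i\leq s$. Thus
$$
u_i-1\quad(i\leq s),\qquad x_i-\gamma^*x_i\quad(i>s)
$$
are relative coordinates along $\Gamma$. So an irreducible open
neighborhood $Y$ of $\Gamma$ is smooth over $C$, and the conormal bundle
of $\Gamma$ in $Y$ is $\gamma^*\Omega^1_X(\log D)$, with $u_i-1$
corresponding to $dx_i/x_i$. If $\gamma(c)\notin D$, then the fiber
$Y_c$ is an open subset of $X$.
\end{say}

\begin{say}[Minimal lc centers]\label{say-lc}
Let $X$ be a smooth variety of dimension $n$ and let $\Delta$ be an
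effective $\mathbb Q$-divisor such that $(X,\Delta)$ is log canonical
(lc, for short) at a closed point $x$. Let $V_x$ be the minimal lc
center through $x$. It is contained in every lc center through $x$ (see
\cite[Theorem 9.1]{fujino-fundamental}). If $(X,\Delta)$ is klt at $x$,
then we put $V_x=X$. We also put
$$
b_x(\Delta)=\lct_x((X,\Delta);\mathfrak m_x).
$$
\end{say}

\begin{thm}[{Han \cite[Theorem 1.4]{han}}]\label{thm-han}
In the situation of \ref{say-lc}, assume that $d=\dim V_x>0$. Then
$0<b_x(\Delta)\leq d$ and
$$
\mult_xV_x\leq\frac{(\alpha+\beta)^{\alpha+\beta}}{\alpha^\alpha\beta^\beta},
$$
where $\alpha=(d-b_x(\Delta))/2$, where $d+\beta$ is the embedding
dimension of $V_x$ at $x$, and where $0^0=1$.
\end{thm}

The case $V_x=X$ is trivial. The right hand side is nondecreasing in
$\alpha\leq d/2$ and in $\beta\leq n-d$. Since
$(1+\alpha/\beta)^\beta\leq e^\alpha$, we obtain
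\begin{equation}\label{eq-mult}
\mult_xV_x\leq(2en/d)^{d/2}<(6n/d)^{d/2}.
\end{equation}

The next lemma is essentially due to Helmke. We give a proof because we
will apply it to one divisor at many points.

\begin{lem}\label{lem-helmke}
In the situation of \ref{say-lc}, assume that $V=V_x$ has positive
dimension. Let $G$ be an effective $\mathbb Q$-divisor such that $NG$ is
defined near $x$ by an element of $\mathfrak m_x^N+\mathcal I_V$.
If $t\geq0$ and $(X,\Delta+tG)$ is lc at $x$, then
$$
b_x(\Delta+tG)\leq b_x(\Delta)-t.
$$
\end{lem}

\begin{proof}
The ideal $\mathfrak c=\mathfrak m_x^N+\mathcal I_V$ contains both
$\mathfrak m_x^N$ and the equation of $NG$. Thus
$t+b_x(\Delta+tG)\leq N\lct_x((X,\Delta);\mathfrak c)$, and it is enough
to prove that $N\lct_x((X,\Delta);\mathfrak c)\leq b_x(\Delta)$.
This is clear if $V=X$.

Otherwise, we put $\Delta'=(1-\eta)\Delta$ for a small $\eta>0$, so that
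$(X,\Delta')$ is klt at $x$. The summation formula for multiplier ideals
(see \cite{jow-miller}) reads
$$
\mathcal J(\Delta';(\mathfrak a+\mathfrak b)^c)
=\sum_{c_1+c_2=c}\mathcal J(\Delta';\mathfrak a^{c_1}\mathfrak b^{c_2}).
$$
It implies that
$$
\lct_x((X,\Delta');\mathfrak c)\leq
\lct_x((X,\Delta');\mathfrak m_x^N)+\lct_x((X,\Delta');\mathcal I_V).
$$
We compute these thresholds on one log resolution and let $\eta\to 0$.
The last term tends to zero since $V$ is an lc center of $(X,\Delta)$.
This gives the desired inequality.
\end{proof}

The last result we need is a form of the Ambro--Fujino vanishing
theorem (see \cite[Section 8]{fujino-fundamental}).

\begin{thm}\label{thm-van}
Let $X$ be a smooth projective variety and let $\Delta$ be an effective
$\mathbb Q$-divisor. Assume that $(X,\Delta)$ is lc at a closed point
$w$ and that $\{w\}$ is an lc center. Let $M$ be a Cartier divisor such
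that $M-(K_X+\Delta)$ is ample. Then
$$
H^1(X,\mathfrak m_w\cdot\mathcal J_{\mathrm{NLC}}(X,\Delta)\otimes
\mathcal O_X(M))=0,
$$
where $\mathcal J_{\mathrm{NLC}}$ is the non-lc ideal. In particular,
some section of $\mathcal O_X(M)$ vanishes on the non-lc locus of
$(X,\Delta)$ and does not vanish at $w$.
\end{thm}

\section{Inequalities for conormal bundles}\label{sec3}

Throughout this section, $f:Y\to C$ is a smooth morphism of varieties of
relative dimension $n\geq 1$. It need not be proper. We fix a section
$\Gamma$ with ideal sheaf $\mathcal I$ and put
$\mathcal N=\mathcal I/\mathcal I^2$. Coherent sheaves supported on
$\Gamma$ are regarded as coherent sheaves on $C$ by means of $f_*$.

\begin{say}[The weighted filtration]\label{say-filt}
Let $0\to\mathcal S\to\mathcal N\to\mathcal Q\to0$ be an exact sequence
of vector bundles. Let $\mathcal I'\subset\mathcal I$ be the inverse
image of $\mathcal S$. For $d\in\mathbb Z$, we put
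$$
\mathfrak a_d=\sum_{i+2j\geq d}\mathcal I^i\,\mathcal I'^{\,j},
$$
where $i,j\geq0$. Then $\mathcal I^d\subset\mathfrak a_d$ for $d\geq0$,
and $\mathfrak a_d\mathfrak a_{d'}\subset\mathfrak a_{d+d'}$.

Locally, we can choose relative coordinates $y_i$ and $z_j$ which give
bases of $\mathcal Q$ and $\mathcal S$, respectively. We give them
weights $1$ and $2$. Since $\mathcal I'=(z)+\mathcal I^2$, the ideal
$\mathfrak a_d$ is generated by the monomials of weight at least $d$.
Therefore, $\mathcal O_Y/\mathfrak a_d$ is a vector bundle on $C$.
Filtering it first by weight and then by powers of $\mathcal I$, we get
the graded pieces $\Sym^i\mathcal Q\otimes\Sym^j\mathcal S$ with
$i+2j<d$.

Let $\ell(d)$ be its rank and let $\Lambda(d)=\sum_{j\geq1}\ell(d-j)$.
The sum of the exponents of a fixed variable of weight $w$ over all
monomials of weight less than $d$ is $\sum_{j\geq1}\ell(d-jw)$. Hence
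$$
\deg(\mathcal O_Y/\mathfrak a_d)
=\deg\mathcal Q\sum_{j\geq1}\ell(d-j)
+\deg\mathcal S\sum_{j\geq1}\ell(d-2j).
$$
As $d\to\infty$, the function $\ell(d)$ is asymptotic to a positive
multiple of $d^n$. Since $\deg\mathcal N=\deg\mathcal Q+\deg\mathcal S$,
we obtain
\begin{equation}\label{eq-asymp}
\Lambda(d)\sim\frac{d\,\ell(d)}{n+1}
\quad\text{and}\quad
\lim_{d\to\infty}\frac{\deg(\mathcal O_Y/\mathfrak a_d)}{\Lambda(d)}
=\frac{\deg\mathcal N+\deg\mathcal Q}{2}.
\end{equation}
\end{say}

The following inequality involves each order of vanishing separately,
and not only the smallest one. This is what leads to the logarithm in
Theorem \ref{thm2}.

\begin{thm}[Basic inequality]\label{thm-basic}
For $1\leq k\leq n$, let $\mathcal M_k$ be a line bundle on $Y$ with
$h_k=\deg\mathcal M_k|_\Gamma\geq0$, and let
$s_k\in H^0(Y,\mathcal M_k\otimes\mathcal I^{e_k})$ with $e_k\geq1$.
Assume that $\Gamma$ is an irreducible component of the common zero set
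of $s_1,\ldots,s_n$. Then
$$
\nu(\mathcal N)\leq\deg\mathcal N+2\sum_{k=1}^n\frac{h_k}{e_k}.
$$
\end{thm}

\begin{proof}
We choose $\mathcal Q$ with $\deg\mathcal Q=-\nu(\mathcal N)$ and use
the notation of \ref{say-filt}. We order $\mathbb Z_{\geq0}^n$ first by
total degree and then lexicographically. For
$\alpha\in\mathbb Z^n_{\geq0}$, let $F_\alpha$ (resp.~$F^+_\alpha$) be
the ideal sheaf generated by the monomials $s^\beta$ with
$\beta\geq\alpha$ (resp.~$\beta>\alpha$). These ideals induce a finite
filtration of $\mathcal O_Y/\mathfrak a_d$ with graded pieces
$$
\mathcal E_{\alpha,d}=(F_\alpha+\mathfrak a_d)/(F^+_\alpha+\mathfrak a_d).
$$
Let $\rho(\alpha,d)$ be the rank of $\mathcal E_{\alpha,d}$ on $C$. Then
$\sum_\alpha\rho(\alpha,d)=\ell(d)$.

We first estimate the degrees. We take $N$ such that
$\mathcal I^N\subset(s_1,\ldots,s_n)$ at the generic point of $\Gamma$,
and put $\mathcal M^{-\alpha}=\bigotimes_k\mathcal M_k^{-\alpha_k}$.
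Multiplication by $s^\alpha$ is a surjection
$\mathcal M^{-\alpha}\to\mathcal E_{\alpha,d}$ which kills
$(s_1,\ldots,s_n)\mathcal M^{-\alpha}$. Thus $\mathcal E_{\alpha,d}$
modulo $\mathcal O_C$-torsion is a quotient of
$\mathcal M^{-\alpha}\otimes\mathcal O_Y/\mathcal I^N$. The latter
bundle is filtered with graded pieces
$\mathcal M^{-\alpha}|_\Gamma\otimes\Sym^i\mathcal N$ for $0\leq i<N$.
Since torsion sheaves have nonnegative degree, there is a constant $c_0$
independent of $\alpha$ and $d$ such that
\begin{equation}\label{eq-deg}
\deg\mathcal E_{\alpha,d}\geq
-\rho(\alpha,d)\Big(c_0+\sum_k\alpha_kh_k\Big).
\end{equation}

Next we estimate the ranks. Let $\mathbf 1_k$ be the $k$-th unit vector
and let $\phi$ be a local function. If
$\phi s^\alpha\in F^+_\alpha+\mathfrak a_d$, then
$\phi s^{\alpha+\mathbf 1_k}\in
F^+_{\alpha+\mathbf 1_k}+\mathfrak a_{d+e_k}$.
Since $\mathcal E_{\alpha,d}$ is locally generated by $s^\alpha$ as an
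$\mathcal O_Y$-module, this implies that
$$
\rho(\alpha+\mathbf 1_k,d+e_k)\leq\rho(\alpha,d)
$$
for every $d\in\mathbb Z$. Therefore,
$$
\sum_\alpha\alpha_k\,\rho(\alpha,d)
=\sum_{j\geq1}\sum_\alpha\rho(\alpha+j\mathbf 1_k,d)
\leq\sum_{j\geq1}\ell(d-je_k)\leq\frac{\Lambda(d)}{e_k}.
$$
The last inequality holds because $\ell$ is nondecreasing. Summing
\eqref{eq-deg} over $\alpha$, we get
$$
\deg(\mathcal O_Y/\mathfrak a_d)\geq
-c_0\ell(d)-\Lambda(d)\sum_k\frac{h_k}{e_k}.
$$
We divide by $\Lambda(d)$ and apply \eqref{eq-asymp}.
\end{proof}

We now produce the sections $s_k$ from a nef vector bundle. The argument
is a form of Siegel's lemma.

\begin{thm}\label{thm-siegel}
Let $\mathcal A$ be a line bundle on $Y$ with
$h=\deg\mathcal A|_\Gamma\geq0$, let $\mathcal V$ be a nef vector bundle
on $C$, and let $f^*\mathcal V\to\mathcal A$ be a homomorphism. Let
$e_1,\ldots,e_n$ be positive integers and let $\delta_1,\ldots,\delta_n$
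be positive numbers with $\sum\delta_k\leq1/6$. We put
$$
r_k=\Big(1+\frac1{\delta_k}\Big)\binom{n+e_k-1}{n}.
$$
Assume that there is a point $c\in C$ with the following property.
\begin{itemize}
\item[$(*)$] For $1\leq k\leq n$, the common zero set on $Y_c$ of any
subspace of codimension at most $r_k$ in the fiber $\mathcal V_c$ has
dimension less than $k$.
\end{itemize}
Then, for every $H\geq\max\{h,\deg\mathcal N\}$, we have
$$
\nu(\mathcal N)\leq\deg\mathcal N
+6H\sum_{k=1}^n\Big(\delta_k+\frac1{e_k}\Big).
$$
\end{thm}

\begin{proof}
We write $\kappa=\deg\mathcal N$, $\nu=\nu(\mathcal N)$, and
$\mu=\kappa+\nu$. By \ref{say-nu}, $\mu$ is nonnegative and bounds every
slope of $\mathcal N$ from above. We put
$$
\theta_k=h+\delta_ke_k\mu\quad\text{and}\quad q_k=\binom{n+e_k-1}{n}.
$$
The bundle $\mathcal A\otimes\mathcal O_Y/\mathcal I^{e_k}$ has rank
$q_k$, and its slopes are at most $h+e_k\mu\leq\theta_k/\delta_k$. Let
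$\mathcal K_k$ be the kernel of the natural map from $\mathcal V$ to
this bundle. Then $\deg(\mathcal V/\mathcal K_k)\leq
q_k\theta_k/\delta_k$.

Let $\mathcal K'_k\subset\mathcal K_k$ be the part of the
Harder--Narasimhan filtration with slopes at least $-\theta_k$. It is a
subbundle of $\mathcal V$. If $t=\rank(\mathcal K_k/\mathcal K'_k)$ is
positive, then the nefness of $\mathcal V$ gives
$$
0\leq\deg(\mathcal V/\mathcal K'_k)<q_k\theta_k/\delta_k-t\theta_k,
$$
and hence $t<q_k/\delta_k$. In any case, $\mathcal K'_k$ has corank at
most $r_k$ in $\mathcal V$. By $(*)$, we can choose general elements
$\sigma_k\in(\mathcal K'_k)_c$ successively for $k=n,n-1,\ldots,1$ so
that the common zero set of $\sigma_k,\ldots,\sigma_n$ on $Y_c$ has
dimension less than $k$.

Let $N$ be a positive integer and let $\mathcal B_k$ be a line bundle on
$C$ of degree $\lceil N\theta_k\rceil+2g(C)$. Every slope of
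$\Sym^N\mathcal K'_k\otimes\mathcal B_k$ is at least $2g(C)$, so this
bundle is globally generated. Thus we obtain
$$
s_k\in H^0(Y,\mathcal A^N\otimes f^*\mathcal B_k\otimes\mathcal I^{Ne_k})
$$
whose restriction to $Y_c$ is $\sigma_k^N$. The common zero set of
$s_1,\ldots,s_n$ contains $\Gamma$ and meets $Y_c$ in a finite set.
Hence $\Gamma$ is one of its irreducible components. We apply
Theorem \ref{thm-basic} and let $N\to\infty$. With
$\delta=\sum\delta_k$ and $\Sigma=\sum1/e_k$, the result is
$$
\nu\leq\kappa+2\sum_k\frac{h+\theta_k}{e_k}
=\kappa+4h\Sigma+2\delta(\kappa+\nu).
$$
Therefore, $(1-2\delta)(\nu-\kappa)\leq4h\Sigma+4\delta\kappa\leq
4H(\Sigma+\delta)$. Since $1-2\delta\geq2/3$, the theorem follows.
\end{proof}

\section{Proof of the effective semipositivity theorems}\label{sec4}

In order to check $(*)$, we need many sections of an adjoint bundle on
an arbitrary subvariety, which need not be an lc center.

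\begin{thm}[Restriction theorem]\label{thm-restr}
Let $X$ be a smooth projective variety of dimension $n$, let $L$ be an
ample Cartier divisor, and let $W\subset X$ be a closed subvariety of
dimension $k\geq1$. Let $r\geq1$ be a real number and let $m$ be an
integer such that
$$
m\geq10n+8\sqrt{nk}\;r^{1/k}.
$$
Then the restriction map
$$
H^0(X,\mathcal O_X(K_X+mL))\to H^0(W,\mathcal O_W(K_X+mL))
$$
has rank greater than $r$.
\end{thm}

\begin{proof}
Suppose that the rank is at most $r$. Then there is a set $P\subset W$
of at most $r$ points such that every section of $K_X+mL$ vanishing on
$P$ vanishes on $W$. We will construct a section which violates this.
We say that an effective $\mathbb Q$-divisor $G\sim_{\mathbb Q}cL$ has
{\em cost} $c$. The function
$$
\psi(u)=r^{1/u}\sqrt{6n/u}
$$
is decreasing for $u>0$. Below, $\eta$ denotes arbitrarily small
positive rational numbers.

\medskip
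\noindent{\bf Step 1.} We construct $\Delta$ such that $(X,\Delta)$ is
lc at the generic point of $W$ and is not lc at any point of $P$.

We start with $\Delta=0$ and keep $(X,\Delta)$ lc at the generic point
of $W$. A point $x\in P$ is called {\em active} if $(X,\Delta)$ is lc at
$x$. We stop as soon as there is no active point. Let $V$ be the minimal
lc center containing $W$, or $V=X$ if there is none. We put
$d=\dim V\geq k$.

For an active point $x$, we have $V_x\subset V$. If $V_x\neq V$, then
$V_x$ is an lc center which does not contain $W$. We add to $\Delta$ a
divisor of arbitrarily small cost which contains all these $V_x$ and
does not contain $W$. These points are then no longer active. If
$V_x=V$, then every lc center through $x$ contains $W$, so $x$ remains
active with the same $V_x$, and $b_x(\Delta)$ does not increase. Thus we
may assume that $V_x=V$ for every active point $x$.

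Let $b$ be the maximum of $b_x(\Delta)$ over the active points. By
Theorem \ref{thm-han} and \eqref{eq-mult},
$$
b\leq d\quad\text{and}\quad\sum_{x\ \text{active}}\mult_xV<\psi(d)^d.
$$
We take a rational number $0<c\leq\psi(d)$ such that $c^d$ still exceeds
this sum. Note that $L^d\cdot V\geq1$. Comparing the Hilbert polynomial
of $V$ with the Hilbert--Samuel polynomials at the active points, we
find, for a large and divisible $N$, a nonzero section of
$\mathcal O_V(NcL)$ which lies in $\mathfrak m_{V,x}^N$ for every active
$x$. It extends to $X$ by Serre vanishing. Let $NG$ be the divisor of an
extension. Then $G$ has cost $c$, does not contain $V$, and satisfies
the assumption of Lemma \ref{lem-helmke} at every active point.

Let $t$ be the smaller of $b+\eta$ and the lc threshold of $G$ with
respect to $(X,\Delta)$ at the generic point of $W$. We replace $\Delta$
with $\Delta+tG$. Suppose that an active point remains. By
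Lemma \ref{lem-helmke}, the new maximum $b'$ satisfies
$0\leq b'\leq b-t$. In particular, $t$ is the lc threshold. So the new
minimal lc center containing $W$ lies in
$V\cap\operatorname{Supp}G$ and has smaller dimension. Hence the
process terminates.

Since $d\geq\max\{b,k\}$, the cost of $tG$ is at most
$$
(b-b')\psi(d)\leq\int_{b'}^b\psi(\max\{u,k\})\,du.
$$
If no active point remains, then the same bound holds with $b'=0$, up to
an arbitrarily small error. The intervals $[b',b]$ lie in $[0,n]$ and
have disjoint interiors. We put $y=r^{1/k}$. For $u\geq k$, we have
$r^{1/u}=y^{k/u}\leq1+ky/u$. Therefore, up to an arbitrarily small
error, the total cost is at most
$$
k\psi(k)+\int_k^n\Big(1+\frac{ky}{u}\Big)\sqrt{\frac{6n}{u}}\,du
\leq2\sqrt6\,n+3y\sqrt{6nk}.
$$

\medskip
\noindent{\bf Step 2.} We replace $\Delta$ with $(1-\eta)\Delta$. Then
$(X,\Delta)$ is klt at some closed point $w\in W$ and is still not lc at
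any point of $P$. We now cut down the center at $w$.

As long as $d=\dim V_w>0$, the construction in Step 1 for the single
point $w$ gives a divisor $G$ of cost at most $\sqrt{6n/d}$ which does
not contain $V_w$ and satisfies the assumption of
Lemma \ref{lem-helmke} at $w$. We add $tG$, where $t$ is the lc
threshold at $w$. Then $\dim V_w$ drops, and $b_w(\Delta)\leq d$ drops
by at least $t$. We reach $V_w=\{w\}$ at an additional cost of at most
$$
\int_0^n\sqrt{6n/u}\,du=2\sqrt6\,n.
$$

Since $4\sqrt6<10$ and $3\sqrt6<8$, the final divisor $\Delta$ has cost
less than $m$. By Theorem \ref{thm-van}, some section of $K_X+mL$
vanishes on $P$ and does not vanish at $w$. This contradicts the choice
of $P$.
\end{proof}

Equivalently, under the same inequality for $m$, every subspace of
codimension at most $r$ in $H^0(X,\mathcal O_X(K_X+mL))$ has base locus
of dimension less than $k$.

\begin{say}[Two choices of constants]\label{say-const}
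We record two choices of $e_k$, $\delta_k$, and $m$ for which
$\sum\delta_k\leq1/6$ and
\begin{equation}\label{eq-m}
m\geq10n+8\sqrt{nk}\;r_k^{1/k}\quad\text{for}\ 1\leq k\leq n,
\end{equation}
where $r_k$ is as in Theorem \ref{thm-siegel}. We put
$\Theta=6\sum_{k=1}^n(\delta_k+1/e_k)$.

(i) Let $a$ and $m$ be as in Theorem \ref{thm1}. We put $e_k=ak$ and
$\delta_k=2^{-k}/a$. Since $\binom{n+j}{n}\leq(n+1)^j$, we have
$r_k^{1/k}\leq3a(n+1)^a$. Thus \eqref{eq-m} holds, and
$$
\Theta\leq6(2+\log n)/a\leq\varepsilon.
$$

(ii) We put $e_k=\lfloor k/2\rfloor+1$, $\delta_k=2^{-k}/6$, and
$m=322n$. Let $j=\lfloor k/2\rfloor$ and $z=k/(2n+k)$. The binomial
theorem gives
$$
\binom{n+j}{n}\leq z^{-k/2}(1-z)^{-n}\leq(3en/k)^{k/2}\leq(9n/k)^{k/2}.
$$
Since $1+6\cdot2^k\leq13^k$, we have $r_k^{1/k}\leq39\sqrt{n/k}$. Thus
\eqref{eq-m} holds. Since $e_k\geq(k+1)/2$, we also have
$$
1+\Theta\leq2+12\log(n+1)\leq15\log(n+1).
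$$
\end{say}

We are ready to prove the first two theorems together.

\begin{proof}[Proof of Theorems \ref{thm1} and \ref{thm2}]
We fix one of the choices in \ref{say-const}. Let $\gamma:C\to X$ be
nonconstant. We put
$$
\mathcal N=\gamma^*\Omega^1_X(\log D),\quad
\kappa=(K_X+D)\cdot\gamma,\quad H=(K_X+D+mL)\cdot\gamma.
$$
We claim that
\begin{equation}\label{eq-claim}
H\geq0\quad\text{and}\quad\nu(\mathcal N)\leq\kappa+\Theta H.
\end{equation}

Let $Z$ be the smallest stratum of $(X,D)$ containing $\gamma(C)$,
possibly $X$ itself, and write $K_Z+D_Z=(K_X+D)|_Z$. Then
$\gamma(C)\not\subset D_Z$. The residue sequence
$$
0\to\Omega^1_Z(\log D_Z)\to\Omega^1_X(\log D)|_Z\to
\mathcal O_Z^{\oplus(n-\dim Z)}\to0
$$
shows that $\nu(\mathcal N)\leq\nu(\gamma^*\Omega^1_Z(\log D_Z))$.
Passing from $(X,D)$ to $(Z,D_Z)$ does not change $\kappa$ or $H$. If we
keep $m$, $e_k$, and $\delta_k$, then it preserves \eqref{eq-m} and does
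not increase $\Theta$. So we may assume that $\gamma(C)\not\subset D$.

Let $Y$ and $\Gamma$ be as in \ref{say-graph}. Let $\mathcal A$ be the
pull-back of $\mathcal O_X(K_X+mL)$ to $Y$, and let
$$
\mathcal V=H^0(X,\mathcal O_X(K_X+mL))\otimes\mathcal O_C.
$$
By Mori's theorem, $h=(K_X+mL)\cdot\gamma\geq0$. Since
$D\cdot\gamma\geq0$, we have $H\geq\max\{h,\kappa\}$. By
Theorem \ref{thm-restr} and \eqref{eq-m}, condition $(*)$ holds at every
$c$ with $\gamma(c)\notin D$. Theorem \ref{thm-siegel} now gives
\eqref{eq-claim}.

With the choice (i), we obtain
$$
\nu(\mathcal N)\leq\kappa+\varepsilon H
\leq(1+\varepsilon)\kappa+mL\cdot\gamma.
$$
With the choice (ii), we obtain
$$
\nu(\mathcal N)\leq(1+\Theta)H\leq15\log(n+1)\,H.
$$
By \eqref{eq-wedge}, these inequalities prove Theorems \ref{thm1} and
\ref{thm2}, respectively.
\end{proof}

In the relative case, a direct image takes the place of the trivial
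bundle $\mathcal V$.

\begin{proof}[Proof of Theorem \ref{thm3}]
We use two known facts. First, $g_*\omega_{X/B}^{\otimes l}$ is nef for
every $l\geq1$ (see \cite{kawamata}, and
\cite[Theorem 1.2]{fujino-slc} for large $l$). Second, $K_{X/B}$ is nef,
because $\omega^{\otimes l}_{X/B}$ is a quotient of
$g^*g_*\omega_{X/B}^{\otimes l}$ for large $l$.

Let $\gamma:C\to X$ be nonconstant. Assume first that $\gamma(C)$ lies
in an irreducible component $Z$ of a fiber. Let $D_Z$ be the divisor cut
out on $Z$ by the other components. Then
$\Omega^1_{X/B}(\log D)|_Z\simeq\Omega^1_Z(\log D_Z)$, and
$K_{X/B}|_Z=K_Z+D_Z$ is ample. Theorem \ref{thm2} with $L=K_Z+D_Z$ gives
the required inequality on $C$.

Assume next that $g\circ\gamma$ is surjective. Let $Y$ be as in
\ref{say-graph}, and let $Y'\subset Y$ be the closure of the locus where
$\gamma(c)\notin D$ and $g(x)=g(\gamma(c))$. If $g$ is locally given by
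$x_1\cdots x_s$ near a point of $D$, then $Y'$ is defined by
$u_1\cdots u_s=1$. Thus, after shrinking $Y'$ around $\Gamma$, it is
smooth of relative dimension $n$ over $C$, and the conormal bundle of
$\Gamma$ in $Y'$ is $\mathcal N=\gamma^*\Omega^1_{X/B}(\log D)$.

We put $l=322n+1$. Let $\mathcal A$ be the pull-back of
$\omega_{X/B}^{\otimes l}$ to $Y'$ and let
$\mathcal V=(g\circ\gamma)^*g_*\omega_{X/B}^{\otimes l}$. Then
$\mathcal V$ is nef and $h=l\deg\mathcal N\geq\deg\mathcal N\geq0$.
For general $c\in C$, the variety $Y'_c$ is open in a smooth fiber $F$,
and $\mathcal V_c=H^0(F,\mathcal O_F(lK_F))$. Hence $(*)$ holds for the
choice (ii) in \ref{say-const}, by Theorem \ref{thm-restr} with
$L=K_F$. Theorem \ref{thm-siegel} with $H=h$ gives
$\nu(\mathcal N)\leq15\log(n+1)\,h$. We conclude by \eqref{eq-wedge}.
\end{proof}

\section{Large fundamental groups and optimality}\label{sec5}

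On the universal cover, a fixed line bundle has sections with
arbitrarily high vanishing order. This is why the error terms disappear.

\begin{proof}[Proof of Theorem \ref{thm4}]
Let $n=\dim X$, let $\pi:\widetilde X\to X$ be the universal cover, and
let $\widetilde x$ be a point as in the statement, lying over
$\gamma(c)$. We fix a K\"ahler metric on $X$ and a sufficiently positive
very ample hermitian line bundle $A$. Let $\mathcal H$ be the Hilbert
space of $L^2$ holomorphic sections of $\pi^*A$.

By H\"ormander's $L^2$ estimates on the complete K\"ahler manifold
$\widetilde X$, the space $\mathcal H$ has no base points. Thus
$$
\beta(y)=\sup\{|\sigma(y)|\,:\,\sigma\in\mathcal H,\ \|\sigma\|_{L^2}\leq1\}
$$
is positive. It is lower semicontinuous and invariant under deck
transformations, so it has a positive lower bound. By the mean value
inequality, every element of $\mathcal H$ is bounded and tends to zero
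at infinity.

Let $e$ be a positive integer and let $\mathcal H_e\subset\mathcal H$ be
the closed subspace of sections vanishing to order at least $e$ at
$\widetilde x$. It has finite codimension. If
$\sigma_1,\ldots,\sigma_q$ is an orthonormal basis of its orthogonal
complement, then $\beta^2=\sum|\sigma_i|^2$ on the base locus of
$\mathcal H_e$. The right hand side tends to zero at infinity, so this
base locus is compact. By assumption, $\widetilde x$ is an isolated
point of it. Therefore, we can choose $s_1,\ldots,s_n\in\mathcal H_e$
which generate an ideal
$\mathfrak q\subset\mathfrak m_{\widetilde x}^e$ of finite colength in
$\mathcal O_{\widetilde x}$.

We also choose a section $s_0$ of $\pi^*A$ with
$s_0(\widetilde x)\neq0$, and sections $b_j$ of some $\pi^*A^{N_0}$
which span $\mathcal O_{\widetilde x}/\mathfrak q$, all pulled back from
$X$. For every $N\geq1$, the bounded sections
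$$
s_0^{N-|\alpha|}s_1^{\alpha_1}\cdots s_n^{\alpha_n}b_j,\qquad|\alpha|<N,
$$
of $\pi^*A^{N+N_0}$ span $\mathcal O_{\widetilde x}/\mathfrak q^N$.
Hence they span
$\mathcal O_{\widetilde x}/\mathfrak m_{\widetilde x}^{Ne}$.

We apply \ref{say-filt} to the graph $\Gamma$ of $\gamma$ in
$Y=C\times X$, with $\mathcal N=\gamma^*\Omega^1_X$ and
$\deg\mathcal Q=-\nu(\mathcal N)$. We put $d=Ne$ and consider the vector
bundle
$$
\mathcal P=\mathrm{pr}_X^*A^{N+N_0}\otimes\mathcal O_Y/\mathfrak a_d
$$
on $C$. We claim that $\deg\mathcal P\geq0$.

Let $U\subset C$ be a small disc. After lifting $\gamma|_U$ to
$\widetilde X$, every section of $\pi^*A^{N+N_0}$ gives a holomorphic
section of $\mathcal P|_U$. In a frame of $\det\mathcal P|_U$, we put
$$
\varphi_U=\sup\log|\tau_1\wedge\cdots\wedge\tau_{\ell(d)}|,
$$
where the $\tau_i$ run over the sections of $\pi^*A^{N+N_0}$ of sup norm
at most one. This function does not depend on the lift, by invariance
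under deck transformations. By Cauchy's estimates, the determinants form
a locally uniformly bounded family of holomorphic functions. So
$e^{\varphi_U}$ is continuous, and $\varphi_U$ is subharmonic or
identically $-\infty$. It is finite at $c$, since bounded sections span
$\mathcal P_c$. As $C$ is connected, no $\varphi_U$ is identically
$-\infty$. Thus the $\varphi_U$ define a singular hermitian metric on
$\det\mathcal P$ with semipositive curvature. This proves the claim.

The claim means that
$$
\deg(\mathcal O_Y/\mathfrak a_d)+\ell(d)(N+N_0)\,A\cdot\gamma\geq0.
$$
We divide by $\Lambda(d)$ and let $N\to\infty$. By \eqref{eq-asymp},
$$
K_X\cdot\gamma-\nu(\mathcal N)\geq-\frac{2(n+1)}{e}\,A\cdot\gamma.
$$
Since $A$ does not depend on $e$, we obtain
\begin{equation}\label{eq-large}
\nu(\gamma^*\Omega^1_X)\leq K_X\cdot\gamma.
\end{equation}
The theorem follows from \eqref{eq-wedge}.
\end{proof}

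Ramified covers were used in \cite{wang} to destroy the nefness of the
cotangent bundle. Double covers already show that our results are sharp.

\begin{ex}\label{ex}
Let $n\geq2$. Let $M$ be a very ample divisor on an abelian surface, and
let $T$ be the double cover branched along a smooth member of $|2NM|$.
We write $M_T$ for the pull-back of $M$ and $R$ for the ramification
curve. Then $K_T\sim R\sim NM_T$. The covering involution splits the
conormal sequence of $R$, so
$$
\Omega^1_T|_R\simeq\mathcal O_R(-R)\oplus\mathcal O_R(2R).
$$
Let $X$ be the product of $T$ and an abelian variety of dimension $n-2$.
Let $L$ be the sum of the pull-backs of $M_T$ and of an ample divisor on
the second factor. Since $X$ is finite over an abelian variety, it has
large fundamental group.

We put $C=R\times\{0\}$ and $v=L\cdot C$. Then $K_X\cdot C=Nv$, and
$\Omega^1_X|_C$ is a direct sum of line bundles of degrees
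$$
-Nv,\ 0,\ \ldots,\ 0,\ 2Nv.
$$
Hence $\mathbb S^\lambda\Omega^1_X|_C$ has a direct summand of rank one
and degree $(2\lambda_n-\lambda_1)Nv$. In particular, for
$1\leq p\leq n-1$, the nefness of $\Omega^p_X\langle tK_X+mL\rangle$
forces $m\geq(1-t)N$. Since $N$ is arbitrary, no $m$ works for all
$(X,L)$ when $t<1$.

Similarly, let $X$ be a double cover of $\mathbb P^n$ branched along a
smooth hypersurface of degree $2n+4$, with ramification divisor $R$.
Then $K_X$ is ample, $R\sim(n+2)K_X$, and $\mathcal O_R(-R)$ is a direct
summand of $\Omega^1_X|_R$. Thus $\Omega^1_X\langle tK_X\rangle$ is not
nef for $t<n+2$. So the order of growth in Theorems \ref{thm2} and
\ref{thm3} is optimal up to the logarithmic factor.
\end{ex}

It remains to combine the above results.

\begin{proof}[Proof of Corollary \ref{cor}]
Let $\gamma:C\to X$ be nonconstant. We put $\kappa=K_X\cdot\gamma$ and
$w=\lambda_1-\lambda_n$.

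Assume that $\lambda_1<2\lambda_n$. We choose $0<\varepsilon\leq1$ with
$\varepsilon w\leq2\lambda_n-\lambda_1$, and let $m_0$ be the integer
given by Theorem \ref{thm1}. By \eqref{eq-schur} and \eqref{eq-claim},
$$
\mu_{\min}(\gamma^*\mathbb S^\lambda\Omega^1_X)\geq
(2\lambda_n-\lambda_1-\varepsilon w)\kappa-wm_0\,L\cdot\gamma.
$$
Since $\kappa\geq-(n+1)L\cdot\gamma$, we obtain (i).

If $X$ has large fundamental group, then \eqref{eq-large} gives
$\kappa\geq0$, and together with \eqref{eq-schur} it gives
$\mu_{\min}(\gamma^*\mathbb S^\lambda\Omega^1_X)\geq
(2\lambda_n-\lambda_1)\kappa$. This proves the ``if'' part of (iii).
Statement (ii) and the ``only if'' part of (iii) follow from
Example \ref{ex}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ando}
T.~Ando, On the normal bundle of an exceptional curve in a higher
dimensional algebraic manifold, Math. Ann. \textbf{306} (1996).

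\bibitem{demailly}
J.-P.~Demailly, A numerical criterion for very ample line bundles,
J. Differential Geom. \textbf{37} (1993).

\bibitem{fujino-fundamental}
O.~Fujino, Fundamental theorems for the log minimal model program,
Publ. Res. Inst. Math. Sci. \textbf{47} (2011).

\bibitem{fujino-slc}
O.~Fujino, Vanishing and semipositivity theorems for semi-log canonical
pairs, preprint (2015), version of February 2018.

\bibitem{fujita}
T.~Fujita, On polarized manifolds whose adjoint bundles are not
semipositive, in {\em Algebraic geometry, Sendai, 1985},
Adv. Stud. Pure Math. \textbf{10}, 1987.

\bibitem{han}
J.~Han, A linear bound for Fujita's freeness conjecture,
arXiv:2609.01574.

\bibitem{helmke}
S.~Helmke, On Fujita's conjecture, Duke Math. J. \textbf{88} (1997).

\bibitem{jow-miller}
S.-Y.~Jow, E.~Miller, Multiplier ideals of sums via cellular
resolutions, Math. Res. Lett. \textbf{15} (2008).

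\bibitem{kawamata}
Y.~Kawamata, Kodaira dimension of algebraic fiber spaces over curves,
Invent. Math. \textbf{66} (1982).

\bibitem{kollar}
J.~Koll\'ar, {\em Shafarevich maps and automorphic forms},
Princeton University Press, 1995.

\bibitem{lazarsfeld}
R.~Lazarsfeld, {\em Positivity in algebraic geometry II},
Springer, 2004.

\bibitem{mori}
S.~Mori, Threefolds whose canonical bundles are not numerically
effective, Ann. of Math. (2) \textbf{116} (1982).

\bibitem{nakayama}
N.~Nakayama, On smooth exceptional curves in threefolds,
J. Fac. Sci. Univ. Tokyo Sect. IA Math. \textbf{37} (1990).

\bibitem{openai}
OpenAI, Fujita's freeness conjecture, preprint (2026),
\texttt{github.com/openai/math}.

\bibitem{popa-schnell}
M.~Popa, C.~Schnell, On direct images of pluricanonical bundles,
Algebra Number Theory \textbf{8} (2014).

\bibitem{siu}
Y.-T.~Siu, Effective very ampleness, Invent. Math. \textbf{124} (1996).

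\bibitem{wang}
Y.~Wang, Ramified cover of varieties with nef cotangent bundle,
arXiv:2202.11165.

\end{thebibliography}

\end{document}
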